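\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Prym varieties of \'etale cyclic coverings]{A global Torelli theorem for Prym varieties of \'etale cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an \'etale cyclic covering of degree $n\geq 9$ of an arbitrary curve of genus $g\geq 11$ is determined by its polarized Prym variety. For even $n\geq 10$ the same holds for all $g\geq 6$. In these cases the Prym map is therefore injective on the whole moduli space.
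\end{abstract}

\maketitle

\section{Introduction}

A connected \'etale cyclic covering $f:\tC\ra C$ of degree $n$ of a smooth complex projective curve of genus $g\geq2$ corresponds to a cyclic subgroup $\langle\eta\rangle\subset JC$ of order $n$. Its Prym variety $P$, the complement of $f^*JC$ in $J\tC$, inherits a polarization from $J\tC$. This defines the {\it Prym map}
$$
Pr_g[n]:\cR_g[n]\longrightarrow \mathcal A_{(n-1)(g-1)}^{(1,\dots,1,n,\dots,n)}
$$
on the moduli space of pairs $(C,\langle\eta\rangle)$. For $n=2$ it is generically injective if $g\geq7$ (see \cite{fs}, \cite{k}). It is never injective for $n=2$ (see \cite{d}) or $n=3$ (see \cite[Lemma 9.1]{fa}).

For arbitrary $n$, Lange and Ortega \cite[Proposition 5.5]{lo} proved that $Pr_g[n]$ is generically finite if $g\geq7$. Bor\'owka and Shatsila \cite{bs} recently strengthened this to generic injectivity, and they ask whether the map is injective for $n\geq4$. On the locus of hyperelliptic curves injectivity is known if $n\geq6$ is not a power of an odd prime (see \cite{bnos}), and if $n\geq5$ is prime and $(n-1)(g-1)\geq7$ (see \cite{s}).

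In this paper we answer the question for large degree and genus, with no assumption on the curve. We show (see Theorem \ref{main}):
\begin{quote}
{\it The Prym map $Pr_g[n]$ is injective for all $n\geq9$ and $g\geq11$. If $n\geq10$ is even, it is injective for all $g\geq6$.}
\end{quote}
The degrees $4\leq n\leq8$ and the smaller genera are not settled here.

The proofs in \cite{lo} and \cite{bs} use the differential of the Prym map, which a single Prym variety does not determine. We use instead the cubic terms at the origin of the theta functions of $P$, somewhat as Welters \cite{w} uses jets of second order theta functions on a Jacobian. Fay's identity gives linear relations among these terms. For two coverings with the same Prym variety they become an identity between two finite sets of points, which we study by monodromy.

Section 2 contains the facts on twisted canonical curves that we need. In Section 3 we introduce the cubics, and in Section 4 we derive the identity. Sections 5 and 6 deduce from it that the two coverings agree, first in general and then for coverings induced from an elliptic curve. Section 7 treats hyperelliptic curves and completes the proof.

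\section{Twisted canonical curves}

In Sections 2--6, $C$ is a non-hyperelliptic curve of genus $g\geq6$. We write line bundles additively and denote the canonical bundle by $K$. For $0\neq\alpha\in JC$ we have $h^0(K+\alpha)=g-1$, and an effective divisor $\Lambda$ imposes $\deg\Lambda-h^0(\Lambda-\alpha)$ conditions on $|K+\alpha|$. So this system has one base point if $\alpha\in C-C$ and none otherwise. In the second case we call $\alpha$ {\it free}. We call $\alpha$ {\it bielliptic} if it is a pull-back under a double covering $\pi:C\ra E$ of an elliptic curve.

By the Castelnuovo--Severi inequality, $C$ has at most one $g^1_3$ and at most one such $\pi$, and not both. If $\pi$ exists, every $g^1_4$ is a pull-back from $E$.

\begin{lem}\label{bir}
If $\alpha$ is not bielliptic, $|K+\alpha|$ is birational. If $\alpha$ is bielliptic, it is free, and $|K+\alpha|$ maps $C$ via $\pi$ onto an elliptic normal curve.
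\end{lem}
\begin{proof}
A non-birational map must have degree $2$, and its image is a non-rational curve of degree $\leq g-1$ in $\PP^{g-2}$, hence an elliptic normal curve. Then $K+\alpha$ and $K$ are pull-backs. The converse follows from the projection formula.
\end{proof}

If $\beta=x-y$ and $2\beta=z-w$ are non-zero, then
\begin{equation}\label{trig}
2x+w \quad\text{and}\quad 2y+z \quad\text{are fibres of a } g^1_3.
\end{equation}

\begin{lem}\label{even}
Let $\eta$ have even order $n\geq10$, with $2\eta$ not bielliptic. Then either $i\eta$ is free and not bielliptic for some even $i$ with $2i\eta\neq0$, or $n=12$ and both $3\eta$ and $6\eta$ are free and not bielliptic.
\end{lem}
\begin{proof}
We may assume $2\eta=x-y$. Suppose first that $C$ is not bielliptic. If $4\eta$ is free, take $i=4$. Otherwise $4\eta=z-w$. If $8\eta$ were not free, \eqref{trig} applied twice would give $w=x$ and $z=y$, so $6\eta=0$. Hence $i=8$ works unless $n=16$. For $n=16$ take $i=10$: by \eqref{trig} the class $4\eta$ has only one half in $C-C$.

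Suppose $C$ is bielliptic. Then $4\eta$ is free by \eqref{trig}. If $6\eta=x'-y'$, the divisors $3x+y'\sim3y+x'$ are pull-backs, so $y'=x$, $x'=y$ and $8\eta=0$. Hence $6\eta$ is free too. As $4\eta$ and $6\eta$ are not both bielliptic, we are done unless $n=12$ and $4\eta$ is bielliptic. In that case $3\eta$ and $6\eta$ are not bielliptic. Moreover $3\eta$ is free: if $3\eta=p-q$, then $4p\sim4q$ are pull-backs, and so is $6\eta=2p-2q$.
\end{proof}

\begin{lem}\label{cliff}
Let $g\geq11$ and $T=W^1_4-W^1_4$.\\
{\em (1)} A non-zero element of $T$ is bielliptic, or $C$ is trigonal and it lies in $C-C$.\\
{\em (2)} If $L$ has degree $d$ with $4\leq d\leq2g-6$ and $h^0(L)\geq d/2$, then $d$ is even. Two such bundles of the same degree differ by an element of $T$.
\end{lem}
\begin{proof}
(1) follows from the Castelnuovo--Severi inequality. In (2) we may assume $d\leq g-1$ by duality. If $h^0(L)=2$, then $L$ is a $g^1_4$. Otherwise $|L|$ is not birational, by Castelnuovo's bound. Comparing degrees shows that $L$ is twice a $g^1_3$ or a pull-back under a double covering of an elliptic curve.
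\end{proof}

Let $\omega\in H^0(K+\alpha)$ have reduced divisor $\Delta$. For $\beta\neq0,\alpha$, the spaces $H^0(K+\beta)$ and $H^0(K+\alpha-\beta)$ embed into $\CC^\Delta$ once local frames are chosen. By the residue theorem they are annihilators of each other for the pairing
\begin{equation}\label{pair}
(u_1,u_2)\longmapsto\sum_{x\in\Delta}u_1(x)u_2(x)/\omega'(x).
\end{equation}
Two subspaces of $\CC^\Delta$ are {\it equivalent} if they differ by multiplication with a nowhere vanishing function. The next proof adapts the secant argument of Green and Lazarsfeld \cite{gl}.

\begin{prop}\label{odd}
Let $g\geq11$, and let $\eta$ have odd order $n\geq9$ and not be bielliptic. Then $\langle\eta\rangle$ has a free generator $\alpha$ such that $H^0(K-\alpha)$ and $H^0(K+2\alpha)$ are not equivalent on a general $\Delta\in|K+\alpha|$.
\end{prop}
\begin{proof}
If $C$ is not trigonal, let $\alpha$ be any free generator. One exists by \eqref{trig}.

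If $C$ is trigonal we make two remarks. First, for a generator $\beta$, one of $\beta$ and $4\beta$ is free. Indeed, if $\beta=x-y$ and $4\beta=x'-y'$, the pencil spanned by $4x+y'$ and $4y+x'$ has two base points, which forces $x'=x$, $y'=y$ and $3\beta=0$. Second, if $g^1_3+\beta$ and $g^1_3-\beta$ are both effective, their sum consists of two fibres, so $\beta\in C-C$. We can therefore choose the generator $\alpha$ so that $\alpha$ and $2\alpha$ are free and $g^1_3+\alpha$ is not effective. In all cases $\alpha,2\alpha\notin T$.

Let $N\subset H^0(2K-2\alpha)^*$ be the annihilator of the image of $S^2H^0(K-\alpha)$. By Castelnuovo's theory \cite[III.2]{acgh} this image has dimension $\geq3g-6$, with equality only if the image of $C$ in $\PP^{g-2}$ lies on a rational normal surface scroll. The ruling would give a pencil $R$ with $h^0(K-\alpha-R)\geq g-3$, that is $h^0(R+\alpha)\geq\deg R-2$. By Clifford's theorem $\deg R\leq5$. Degree $5$ would give a $g^2_5$, and degrees $3$ and $4$ contradict the choice of $\alpha$. So $\dim N\leq2$.

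Suppose the two spaces are equivalent for general $\omega$, by a function $t$. Then $q\mapsto\sum t(x)q(x)/\omega'(x)$ is a non-zero element of $N$ which vanishes on $\omega H^0(K-3\alpha)$. Consider the rank $\varepsilon$ of $e\in\PP(N)$ as a bilinear form on $H^0(K+\alpha)\times H^0(K-3\alpha)$. Either some $e$ has $\varepsilon=0$, or $\PP(N)$ is a line and every $e$ has $\varepsilon=1$. Fix such an $e$, general in the second case.

Since secant varieties of curves have the expected dimension, $e$ lies in the span of a divisor $\Lambda$ of degree $d\leq(3g-2)/2\leq2g-6$. Take $\Lambda$ minimal, so that $e$ defines a perfect pairing on $\mathcal O_\Lambda$. With $L=\Lambda+\alpha$, the two rank conditions give
$$
2h^0(L)\geq d,\qquad h^0(L+2\alpha)+h^0(L-2\alpha)\geq d-\varepsilon .
$$
If $d\geq4$, Lemma \ref{cliff} gives $2\alpha\in T$. If $d=3$, then $L$ is a $g^1_3$ and $L\pm2\alpha$ are effective, so $2\alpha$ is not free. No element of $N$ has $d=1$, since $\alpha$ is free. So $d=2$. Moreover $\varepsilon=0$. Otherwise $\PP(N)$ lies in the secant variety of $C$. As any six points of $C$ are independent, it is then a secant line, and contains an element with $d=1$.

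Thus $L$ and $L\pm2\alpha$ are effective of degree $2$. The relation $2\Lambda\sim L+(L-2\alpha)$ is not an equality of divisors, since $\alpha$ is free. So $2\Lambda$ is a $g^1_4$, and therefore $2L=2\Lambda+2\alpha$ is not. Hence $2L\sim(L+2\alpha)+(L-2\alpha)$ is an equality of divisors. This means $L=x+y$ and $2\alpha=x-y$, and $x+3y\sim2\Lambda$ is a $g^1_4$. In particular $C$ is not trigonal, so $-\alpha$ is also an allowed choice. If it failed too, $3x+y$ would be a $g^1_4$ and $4\alpha\in T$, contradicting Lemma \ref{cliff}.
\end{proof}

\section{The cubics of a Prym variety}

Let $f:\tC\ra C$ be given by $\eta$ of order $n\geq9$, and let $\sigma$ generate the Galois group. Indices are taken in $\ZZ/n$. The cotangent space of $P$ at $0$ is
$$
V=\bigoplus_{j\neq0}V_j,\qquad V_j=H^0(K+j\eta),
$$
where $\sigma$ acts on $V_j$ by $\zeta^j$ for a primitive $n$-th root of unity $\zeta$. Let $\tilde\theta$ be Riemann's theta function, with divisor $\tilde\Theta\subset\Pic^{n(g-1)}\tC$. For general $M\in\Pic^{g-1}C$, let $F^M\in S^3V$ be the third derivative of $\log\tilde\theta$ at $f^*M$ in the directions of $P$. Let $\cF\subset S^3V$ be the span of the $F^M$.

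We use the following result (\cite[Proposition 2.1]{bs} and \cite[Proposition 2.1]{bnos}). The group of polarized automorphisms of $P$ which fix the kernel of the polarization pointwise is $\langle\sigma\rangle$ if the base curve is not hyperelliptic. If it is hyperelliptic, it is the dihedral group generated by $\sigma$ and $-\iota$, where $\iota$ lifts the hyperelliptic involution.

Now let $\tD\ra D$ be a second covering in $\cR_g[n]$, and identify its polarized Prym variety with $P$. Then $D$ is not hyperelliptic. We can choose the generator $\delta\in JD$ defining this covering so that $V_j=H^0(D,K+j\delta)$ for all $j\neq0$.

\begin{prop}\label{intr}
The two coverings define the same space $\cF$.
\end{prop}
\begin{proof}
The divisors $(\tilde\Theta-f^*M)|_P$ belong to one linear system $|\Xi|$. They are permuted by $K(\Xi)=P\cap f^*JC$, so they span $|\Xi|$, the theta group acting irreducibly (see \cite[Chapters 6 and 12]{bl}). They are $\sigma$-invariant and do not contain $0$. Hence their canonical theta functions are $\sigma$-invariant, and have no linear term at $0$. These functions differ from translates of $\tilde\theta$ by exponentials of quadratic polynomials. It follows that $\cF$ is the space of cubic Taylor terms of all canonical theta functions of $\Xi$. It also follows that $\sigma$ fixes every member of $|\Xi|$.

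The second covering gives in the same way a line bundle $t_p^*\Xi$ with $p\in P$. Since $\sigma$ acts trivially on both linear systems, translation by $p-\sigma p$ fixes every member of $|\Xi|$. As $K(\Xi)$ acts faithfully on $|\Xi|$, we get $p=\sigma p$. So $p$ descends to $C$, that is $p\in K(\Xi)$, and $t_p^*\Xi\simeq\Xi$.
\end{proof}

For a line bundle $L$ with $h^0=h^1=0$ on a curve, the {\it Szeg\H{o} kernel} $S(x,y)$ is the unique section of $L\boxtimes(K-L)$ whose only pole is a simple one along the diagonal, with residue $1$. Differentiating \cite[Corollary 2.12]{fay} by means of \cite[Proposition 2.10]{fay} gives the following form of Fay's identity. The third derivative of the logarithm of the theta function at $L$, viewed as a tridifferential, is
\begin{equation}\label{fay}
\pm\big(S(x,y)S(y,z)S(z,x)+S(x,z)S(z,y)S(y,x)\big).
\end{equation}

Let $F\in\cF$, and let $j,k,l$ be non-zero with $j+k+l=0$. Write $F_{jkl}$ for the component of $F$ in $V_j\otimes V_k\otimes V_l$. We denote by $[j,k,l]\in H^0(C,3K)$ the image of $F_{jkl}-F_{-j,-k,-l}$ under multiplication of sections.

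\begin{prop}\label{rel}
For each $F\in\cF$ there are elements $w_j=-w_{-j}$ in the image of the Wronskian map $\bigwedge^2H^0(K)\ra H^0(3K)$ such that
$$
[j,k,l]=w_j+w_k+w_l .
$$
\end{prop}
\begin{proof}
We may assume that $F$ is given by \eqref{fay} for $L=f^*M$. Put $x_a=\sigma^ax$ for $x\in\tC$, and use coordinates and frames pulled back from $C$. For $a\neq b$ we have $S(x_a,x_b)=\gamma_{a-b}(x)$ with $\gamma_{a-b}\in H^0(C,K)$. Let $G(a,b,c)$ be the value of \eqref{fay} at $(x_a,x_b,x_c)$ minus its value at $(x_{-a},x_{-b},x_{-c})$. The function $G$ is symmetric and translation invariant. It vanishes if $a,b,c$ are distinct, since changing their signs interchanges the two terms of \eqref{fay}. It also vanishes if $a=b=c$. Letting two points come together in \eqref{fay} gives
$$
G(0,0,a)=\pm(\gamma_a\gamma_{-a}'-\gamma_a'\gamma_{-a}).
$$
Here the constant terms of $S$ on the diagonal cancel, being the same at $x_0$ and $x_a$. Since $[j,k,l]=n^{-3}\sum\zeta^{-aj-bk-cl}G(a,b,c)$, we can take $w_j=n^{-2}\sum_a\zeta^{-aj}G(0,0,a)$.
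\end{proof}

\begin{lem}\label{add}
Let $i\neq0$. If $w_j+w_k+w_l=0$ whenever $j+k+l=0$ and none of $j,k,l$ is $\pm i$, then $w_j=0$ for $j\neq\pm i$.
\end{lem}
\begin{proof}
For $a\notin\{0,\pm i,2i\}$ put $\psi(a)=w_a+w_{i-a}$. Unless $a-b=\pm i$, we have $\psi(a)-\psi(b)=w_{a-b}+w_{b-a}=0$. There are at least five such $a$, so $\psi$ is constant. Redefine $w_{\pm i}=\pm\psi$. (If $2i=0$, then $\psi$ is odd, hence zero.) The relation now holds for all triples with at most one entry $\pm i$. If $2i\neq0$, choose $a\notin\{0,\pm i,2i,3i\}$. Then $w_{2i}=w_a+w_{2i-a}=w_a+w_{i-a}+w_i=2w_i$. So $w$ is a homomorphism from $\ZZ/n$ to a complex vector space, and vanishes.
\end{proof}

\section{A relation between hyperplane sections}

Elements of $V$ are differentials on both $\tC$ and $\tD$. We evaluate them at a point $y$ of $C$ or of $D$ by fixing a preimage and a local coordinate. This gives linear forms $v_j(y)\in V_j^*$, and tensors are evaluated at $y$ in each factor. Let $C_j,D_j\subset\PP(V_j^*)$ be the images of the two curves.

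Fix $i\neq0$ such that $i\eta$ is free, and let $\omega\in V_i$ be general. Let $\Delta$ be its divisor on $C$, and $\Gamma$ the moving part of its divisor on $D$. Both are reduced, and $|\Gamma|\geq2g-3$.

If $i\eta$ is not bielliptic, the monodromy group acts on $\Delta$ as the full symmetric group, and we call every subset of $g-1$ points {\it admissible}. If $i\eta$ is bielliptic, it acts as the group of all permutations commuting with the involution of $\pi$. We then call a subset {\it admissible} if it contains one point of each fibre.

Suppose $C_i\neq D_i$. Then the dual hypersurfaces differ, so a small loop around a general point of the dual of $C_i$ acts trivially on $\Gamma$. Taking its conjugates, we see:
\begin{itemize}
\item[(M)] If $C_i\neq D_i$, the monodromy fixing $\Gamma$ pointwise is transitive on $\Delta$. It is the full symmetric group if $i\eta$ is not bielliptic. The same holds with the two coverings interchanged.
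\end{itemize}
Put $\Theta_k=\{M\in\Pic^{g-1}C\mid h^0(M+k\eta)>0\}$.

\begin{lem}\label{adm}
If $A$ is admissible, then $h^0(K+k\eta-A)$ equals $1$ for $k=0,i$ and $0$ otherwise.
\end{lem}
\begin{proof}
If $i\eta$ is not bielliptic, this follows from the monodromy, since the map $H^0(K+k\eta)\ra\CC^\Delta$ is injective for $k\neq i$. In the bielliptic case the assertions for $k=0,i$ follow from Riemann--Roch on $E$. The classes $K-A$ are dense in $\Theta_0\cap Z$, where $Z$ is a fibre of the norm map of $\pi$. This divisor is irreducible by monodromy. It is reduced, because the differential vanishing on $A$ is not a pull-back from $E$. If it lay in $\Theta_k$, it would equal the algebraically equivalent divisor $\Theta_k|_Z$, and $k\eta$ would be bielliptic. For such $k\neq0,i$ the vanishing again follows from Riemann--Roch on $E$.
\end{proof}

Let $A$ be admissible, $B=\Delta-A$ and $M=K-A$. For $a=0,i$ let $s_a$ and $t_a$ span $H^0(M+a\eta)$ and $H^0(K-M-a\eta)$. Then $t_0$ and $s_i$ have divisors $A$ and $B$, and we normalize $t_0s_i=\omega$. Let $S_k$ be the Szeg\H{o} kernel of $M+k\eta$. For $k\neq0,i$ we write $l=i-k$ and put
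$$
\kappa_k(A)=t_0(y)S_k(y,z)s_i(z).
$$
Its residue along the diagonal is $\omega$, so differences of these kernels lie in $V_k\otimes V_l$.

Suppose $\Delta=A'+B'+x+x'$, with $A'+x$ and $A'+x'$ admissible. Let $t^k_{A'}$ span $V_k(-A')$. Then
\begin{equation}\label{rho}
\rho_k:=\kappa_k(A'+x)-\kappa_k(A'+x')=\omega'(x)\,\frac{t^k_{A'}\otimes t^l_{B'}}{t^k_{A'}(x)\,t^l_{B'}(x)} .
\end{equation}
Indeed, the difference vanishes for $y\in A'$ and for $z\in B'$, and putting $z=x$, $y\to x$ gives the value $\omega'(x)$. By \eqref{pair} the value at $x'$ is $-\omega'(x')$. So the restriction of $\rho_k$ to $\Delta$ does not depend on $k$. A weaker statement holds on the second curve.

\begin{prop}\label{key}
Let $y\in\Gamma$. If $2i\neq0$, the number $\rho_k(y)+\rho_{i-k}(y)$ is independent of $k\neq0,i$. If $2i=0$, it is the same for $k$ and $-k$.
\end{prop}
\begin{proof}
For general $M$ the Szeg\H{o} kernel of $f^*M$ is $\frac1n\sum_aS_a$, as one sees by comparing poles. If $\theta_a$ is a local equation of $\Theta_a$, then $\theta_aS_a$ is holomorphic in $M$. At a smooth point of $\Theta_a$ it is a non-zero multiple of $s_a\otimes t_a$.

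Let $F\in\cF$ be the limit of $\theta_0\theta_iF^M$ as $M$ tends to $K-A$. By \eqref{fay} and Lemma \ref{adm}, only the terms containing both $S_0$ and $S_i$ survive. Put $\bar\omega=s_0t_i\in V_{-i}$ and
$$
\beta_k=\kappa_k(A)+{}^t\kappa_l(A)\in V_k\otimes V_l,
$$
and define $\bar\beta_k\in V_{-k}\otimes V_{-l}$ in the same way from $t_iS_ls_0$. Up to a non-zero constant,
\begin{equation}\label{res}
F\ \text{ is the symmetrization of }\ \sum_k(\bar\omega\otimes\beta_k+\omega\otimes\bar\beta_k).
\end{equation}
By Proposition \ref{intr} we may apply Proposition \ref{rel} to $F$ {\it on the curve $D$}. Lemma \ref{add} gives $w_j=0$ for $j\neq\pm i$. Now evaluate $[-i,k,l]$ at $y$, where $\omega(y)=0$. If $2i\neq0$, both sides carry as a factor the number of entries equal to $-i$, and we obtain $\bar\omega(y)\beta_k(y)=w_{-i}(y)$. If $2i=0$, we obtain $\bar\omega(y)(\beta_k(y)-\beta_{-k}(y))=0$. By \eqref{rho} it remains to show $\bar\omega(y)\neq0$.

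If $\bar\omega(y)=0$, then $\bar\omega$ vanishes on all of $\Gamma$. For $C_i\neq D_i$ this follows from (M). For $C_i=D_i$ the vanishing depends only on the unordered pair $\{A,B\}$ and the image of $y$ in $C_i$, and the monodromy is transitive on these data.

Suppose $2i\neq0$. Then $\Gamma$ is not the whole divisor of $\omega$, so $i\delta=y_0-y_1$, and $y_0-2i\delta$ is effective, say equal to $y_2$. Hence $y_0+y_2\sim2y_1$, which is impossible. Suppose $2i=0$. Then $\bar\omega$ is a multiple of $\omega$. So the divisor of $s_0$ is a subset of $\Delta$ invariant under the stabilizer of $A$, and equals $A$ or $B$. This gives $2A\sim K$ or $\Delta\sim K$. Both are false, the first because the class of $A$ moves with $\omega$.
\end{proof}

\section{The birational case}

In this section $i\eta$ is free and not bielliptic. Given an isomorphism $D\simeq C$, we call an index $j$ {\it matched} if $v_j(y)$ and $v_j(x)$ are proportional for general corresponding points. If $C_i=D_i$, Lemma \ref{bir} gives an isomorphism for which $i$ is matched. It identifies $\Gamma$ with $\Delta$ and $i\delta$ with $i\eta$.

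\begin{prop}\label{two}
Let $n=2m$ and $i=2h$. Then $C_i=D_i$, and $h$ and $h+m$ are matched.
\end{prop}
\begin{proof}
Suppose that $C_i\neq D_i$, or that $h$, say, is not matched. Then $t^h_{A'}(y)\neq0$ for all $A'$ and all $y\in\Gamma$. In the first case this follows from (M), since the $t^h_{A'}$ span $V_h$. In the second case let $x\in\Delta$ correspond to $y$. By monodromy a vanishing would hold for all $A'\not\ni x$, giving $v_h(y)=0$, or for all $A'\ni x$, making $h$ matched.

By Proposition \ref{key} we have $\rho_h(y)=\rho_{h+m}(y)$. For the function $\tau_{A'}=t^{h+m}_{A'}/t^h_{A'}$ on $\tD$, this says that $\tau_{A'}(y)\tau_{B'}(y)$ is non-zero and independent of $y$. Fix $y_1,y_2\in\tD$ over $\Gamma$ with distinct images in $D_i$, and put $\chi(A')=\tau_{A'}(y_1)/\tau_{A'}(y_2)$. Then $\chi(A')\chi(B')=1$ whenever $A'$ and $B'$ are disjoint. Two sets $A'$ differing in one point are disjoint from a common $B'$. So $\chi$ does not depend on $A'$, and $\chi=\pm1$.

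The variety of triples $(\omega,y_1,y_2)$ is irreducible, being open in a vector bundle over an open subset of $\tD\times\tD$. So the sign is constant. But it changes when $y_1$ is replaced by $\sigma y_1$, a contradiction.
\end{proof}

For the remaining two propositions we need second differences. A {\it quadruple} is a partition $\Delta=A_0+\{1,2,3,4\}+B_0$ with $|A_0|=|B_0|=g-3$. Let $\phi=\phi_k$ be the quotient of two sections spanning $V_k(-A_0)$. It is injective on $\Delta-A_0$ by Lemma \ref{adm}. On the four points, the pencils $V_k(-A_0)$ and $V_l(-B_0)$ annihilate each other under \eqref{pair}. So in suitable frames both have the basis $1,\phi$, while $\omega'(a)=\prod_{b\neq a}(\phi(a)-\phi(b))$. Put $Q_k=\phi\otimes1-1\otimes\phi\in V_k\otimes V_l$. Writing $\kappa_k(ab)$ for $\kappa_k(A_0+a+b)$, we get from \eqref{rho}
\begin{equation}\label{sec}
\kappa_k(13)-\kappa_k(23)-\kappa_k(14)+\kappa_k(24)=(\phi(1)-\phi(2))(\phi(3)-\phi(4))\,Q_k .
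\end{equation}

\begin{lem}\label{quad}
{\em (1)} The map $V_k\otimes V_l\ra\CC^\Delta$ has rank $2g-3$, and the $Q_k$ span its kernel.\\
{\em (2)} If $V_k$ and $V_{k'}$ are not equivalent, the cross-ratios of $\phi_k$ and $\phi_{k'}$ differ on every quadruple.
\end{lem}
\begin{proof}
Fix $\Delta=A+B$. The tensors $\rho_k$ with $A'=A-x$ and $B'=B-x'$ form a basis of $V_k\otimes V_l$, indexed by $A\times B$. After division by $\omega'$ their restrictions to $\Delta$ are differences of two unit vectors. The relations among these are generated by those involving two points of $A$ and two of $B$. This gives (1). The cross-ratios determine the matrix $(t^k_{A-x}(x'))$ up to scaling of rows and columns. With the monodromy this gives (2).
\end{proof}

\begin{prop}\label{fin}
Suppose $2i\neq0$, and that $i$, $h$ and $i-h$ are matched for some $h\neq0,i$. Then $\delta=\eta$.
\end{prop}
\begin{proof}
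Let $y\in\Gamma$ correspond to $x\in\Delta$. By Proposition \ref{key} there is a $c\neq0$ such that, for every $k$, the form $\xi=v_k(y)\otimes v_l(y)-c\,v_k(x)\otimes v_l(x)$ vanishes on all tensors $\rho_k+{}^t\rho_l$.

Suppose $V_k$ and $V_l$ are not equivalent. Using \eqref{sec} for two orderings of a quadruple, we get $\xi(Q_k)=0$. So $\xi$ factors through $\CC^\Delta$, where $\rho_k$ and ${}^t\rho_l$ agree. Hence $\xi=0$. If $V_k$ and $V_l$ are equivalent, identify them. Then the $\rho_k+{}^t\rho_l$ span $S^2V_k$, so $v_k(y)v_l(y)$ is a non-zero multiple of $v_k(x)^2$ in $S^2V_k^*$. In both cases $k$ is matched.

As $1$ is matched, $|K+\eta|$ and $|K+\delta|$ have the same moving part. So either $\delta=\eta$, or $\eta=p-q$ and $\delta=p'-q$. In the second case $p=p'$, because $-1$ is matched.
\end{proof}

Call a subspace $U\subset\CC^\Gamma$ {\it uniform} if any $\dim U$ points impose independent conditions on it. A subspace preserved by a monodromy which acts as the full symmetric group is uniform. Products of uniform spaces satisfy Castelnuovo's inequality
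\begin{equation}\label{cas}
\dim U_1U_2\geq\min(|\Gamma|,\ \dim U_1+\dim U_2-1).
\end{equation}
Step 4 below is a version of Castelnuovo's lemma on the case of equality (compare \cite{mz}).

\begin{prop}\label{three}
Let $n$ be odd and $g\geq11$, and suppose $i\delta$ is not bielliptic. If $V_k$ and $V_l$ are not equivalent for some $k+l=i$, then $C_i=D_i$.
\end{prop}
\begin{proof}
Assume $C_i\neq D_i$. By (M) the monodromy is the product of the symmetric groups of $\Delta$ and $\Gamma$. Write $i=2e$, and let $c$ run over $\{k,l,e\}$. Since $V_e$ is its own annihilator, the three spaces $V_c$ are pairwise inequivalent on $\Delta$. So their cross-ratios are distinct on every quadruple. By Proposition \ref{key},
\begin{equation}\label{mean}
\rho_k+\rho_l=2\rho_e\quad\text{on }\Delta\sqcup\Gamma .
\end{equation}

{\it Step 1. Let $1,\dots,5$ be points of $\Delta-A_0$, and normalize $\phi_c(5)=\infty$. Then the three $\phi_c$ and the constant function are linearly independent on $\{1,2,3,4\}$.}

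In a linear relation all three $\phi_c$ must occur. By monodromy there is also a relation with the roles of $4$ and $5$ exchanged. Normalizing $\phi_c(4)=0$, we get $\sum a_c\phi_c=\sum b_c/\phi_c=0$ at the points $1,2,3$, with all $a_c,b_c\neq0$. A line meets a smooth conic in at most two points. So $(\phi_k:\phi_l:\phi_e)$ takes the same value at two of the three points, and the cross-ratios agree on a quadruple. This is a contradiction.

{\it Step 2. The image $\cP$ of $V_k\otimes V_l$ in $\CC^{\Delta\sqcup\Gamma}$ has dimension $\leq2g-2$.}

Apply \eqref{sec} and \eqref{mean} to two orderings of a quadruple. As the cross-ratios are distinct, the restrictions of $Q_k$, $Q_l$ and $Q_e$ to $\Gamma$ are non-zero multiples of one another. Let $q(1234)$ be their span. By Lemma \ref{quad} it suffices to show that this span is the same for all quadruples.

Fix $A_0$, and normalize as in Step 1. Let $\lambda$ be a linear form on $\CC^\Gamma$ vanishing on $q(1234)$. The numbers $\lambda\kappa_c(ab)$ are defined up to a constant depending only on $c$. For $a,b\leq4$ they have the form $h_c(a)+h_c(b)$, by \eqref{sec}. Again by \eqref{sec}, the function $\lambda\kappa_c(a5)-h_c(a)$ equals $a_c\phi_c(a)$ plus a constant, where $a_c=0$ if and only if $\lambda$ vanishes on $q(1235)$. By \eqref{mean}, $a_k\phi_k+a_l\phi_l-2a_e\phi_e$ is constant, so all $a_c$ vanish by Step 1. Thus $q(1235)\subset q(1234)$, with equality by symmetry. Exchanging $A_0$ and $B_0$ only transposes $Q_e$, so it does not change $q$ either. These two moves connect all quadruples.

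{\it Step 3. A case of equality in \eqref{cas}.}

The spaces $V_k$ and $V_l$ have dimension $\geq g-2$ on $\Gamma$. By \eqref{cas} the kernel of $\cP\ra\CC^\Gamma$ has dimension $\leq3$, and it is a uniform subspace of $\CC^\Delta$. Hence $\cP_0=\cP(-A_0)$ embeds into $\CC^\Gamma$. By Step 2, $\dim\cP_0\leq g+1$.

Fix $A'=A_0+x$, and put $G=\Delta-A'$ and $t_c=t^c_{A'}$. By (M), $t_c$ has no zero on $\Gamma$. Choose the functions $\phi_c$ with denominator $t_c$, and let $\Psi=\langle1,\phi_k,\phi_l,\phi_e\rangle$. By \eqref{mean}, $\cP$ contains the image of $V_e\otimes V_e$. Each space $t_cV_{i-c}\subset\cP$ restricts isomorphically onto the same hyperplane of $\CC^G$. The inverse maps $r_c$ satisfy $r_k+r_l=2r_e$ by \eqref{mean}, and $r_k-r_l$ has rank $\leq1$ by Step 2. Therefore
$$
U=\bigcap_ct_cV_{i-c}\quad\text{satisfies}\quad\dim U\geq g-2,\qquad U\Psi\subset\cP_0 .
$$
The space $U$ has at most one base point in $G$. Let $G_0$ consist of the other points. A linear relation among the four generators of $\Psi$ on $\Gamma$ would hold on $G_0$ as well, because $\cP_0$ embeds into $\CC^\Gamma$. This contradicts Step 1. So $\dim\Psi=4$ on $\Gamma$. The spaces $U$, $\Psi$ and $\cP_0$ are uniform on $\Gamma$, and \eqref{cas} gives $\dim U=g-2$ and $U\Psi=\cP_0$, of dimension $g+1$.

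{\it Step 4. The contradiction.}

Take the pencil in $\Psi$ vanishing at two points of $\Gamma$. It defines an injective function $z$ on the set $\Gamma_0$ of the remaining points, and $\dim(U+zU)\leq g-1$ there. Let $\Pol_s$ denote the polynomials in $z$ of degree $\leq s$, viewed as binary forms.

If $W\subset\CC^{\Gamma_0}$ is a proper uniform subspace of dimension $s+1$ with $\dim(W+zW)\leq s+2$, then $W=u\Pol_s$ for some $u$. Indeed, counting conditions gives $u\neq0$ with $u,zu,\dots,z^su\in W$. These are independent, as $W$ contains no eigenvector of $z$. Hence $U=u\Pol_{g-3}$. The dimension of $\Pol_s\Psi$ increases strictly with $s$ and reaches only $g+1$ at $s=g-3$. So $\dim\Pol_1\Psi=5$ and $\Psi=u_1\Pol_3$. This identifies $\cP_0$ with $\Pol_g$.

Evaluation at a point of $G_0$ has rank one on $U\times\Psi$, so it is evaluation at some $z\in\PP^1$. Thus on $\Gamma_0\cup G_0$ each $\phi_c$ is a rational function of $z$, of degree $d_c\leq3$. Since $\phi_c\cdot t_cV_{i-c}\subset\Pol_g$ and $|\Gamma_0|>g+3$, its denominator divides all elements of $t_cV_{i-c}$. So $d_c\leq2$.

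If $d_c=2$, then $V_{i-c}$ maps $\Gamma_0\cup G_0$ into a rational normal curve with parameter $z$. This curve is determined by $\Gamma_0$, so by monodromy it contains $\Delta$. The annihilator of $\Pol_{g-2}$ on $2g-2$ points is equivalent to $\Pol_{g-2}$. Hence so is $V_c$, and $\phi_c$ is a M\"obius function of $z$ on $G_0$. For $d_c=1$ the same is clear. So the three cross-ratios agree on $G_0$, a contradiction.
\end{proof}

\section{The bielliptic case}

In this section $2\eta$ is bielliptic. Let $H$ be the group of indices $j$ for which $j\eta$ is a pull-back under $\pi:C\ra E$. It has index $1$ or $2$, so $|H|\geq5$. The covering $\pi$ is given by a section $b\in H^0(2L_0)$, where $\deg L_0=g-1$. For $0\neq j\in H$ we have $V_j=H^0(E,L_j)$, with pairwise distinct bundles $L_j$ of degree $g-1$. For $p\in E$ let $v_j(p)$ denote evaluation at $p$. Fix a general point $y\in D$.

\begin{lem}\label{ell}
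There is a point $p\in E$ such that the set $I$ of $j\in H\setminus\{0\}$ with $v_j(y)$ proportional to $v_j(p)$ has the following properties.\\
{\em (1)} It contains $e$ and $2e$ for some generator $e$ of $H$.\\
{\em (2)} If $i\in I\cap2H$, $2i\neq0$ and $i=k+l$ with $k,l\in H\setminus\{0\}$, then $k\in I$ or $l\in I$.
\end{lem}
\begin{proof}
The symmetric product $E^{(g-2)}$ is a projective bundle over $\Pic^{g-2}E$. Let $\Phi$ be the class of a fibre, and $X$ the ample class of the divisors $X_p=p+E^{(g-3)}$. For $R\in E^{(g-2)}$ let $t^j_R$ span $H^0(L_j-R)$, and let $Z_j$ be the divisor $\{R\mid t^j_R(y)=0\}$. If $v_j(y)$ is proportional to some $v_j(p)$, then $Z_j$ is the sum of $X_p$ and the fibre over $L_j-p$. Otherwise it is a bundle of hyperplanes, linearly equivalent to such a sum. So the $Z_j$ have class $X+\Phi$, and their differences are non-trivial pull-backs from the base.

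Let $i=2e$ with $e\in H$ and $2i\neq0$, and let $Y$ be the component of $Z_i$ which dominates the base. Apply Proposition \ref{key} with $\pi(A')=R\in Y$ and $k,l\in H$. The quotients $t^k_R(x)/t^e_R(x)$ have no zeros or poles on $Y$, since the residual zero of $t^k_R$ is never $\pi(x)$. So there are two alternatives:
\begin{itemize}
\item[(a)] $Y\subset Z_k\cup Z_l$ for all $k+l=i$;
\item[(b)] $(Z_k+Z_l)|_Y=2Z_e|_Y$ as divisors, for all $k+l=i$.
\end{itemize}
In case (a), $Y\subset Z_e$ forces $Y\neq Z_i$. So $Y=X_p$ for some $p$, and $X_p\subset Z_k$ means $k\in I$.

In case (b) all $Z_k|_Y$ have the same horizontal part. Their vertical parts are pairwise distinct divisors $\mathfrak d_k$ on the base, of the same degree, with $\mathfrak d_k+\mathfrak d_l=2\mathfrak d_e$. This degree is less than $(X+\Phi)\cdot Y\cdot X^{g-4}$, which is $3$ if $Y=Z_i$ and $2$ if $Y=X_p$. The only possibility is that $Y=Z_i$, that $\mathfrak d_e$ consists of two distinct points, and that every other $\mathfrak d_k$ is a double point. This proves (2).

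For (1) let $e$ be a generator of $H$. If $|H|$ is even, (b) is impossible, because $i$ has two halves in $H$. If $|H|$ is odd, (b) cannot hold for both $2e$ and $e$ in the role of $i$, since the vertical part of $Z_e\cdot Z_{2e}$ would be both reduced and double. So (a) holds for one of them.
\end{proof}

\begin{prop}\label{biell}
If $2\eta$ is bielliptic, the two coverings are isomorphic.
\end{prop}
\begin{proof}
{\it Case 1: $H$ has index $2$.} Changing the generators, we may assume $2,4\in I$. Apply Proposition \ref{key} with $i=2$ and $\pi(x)\neq p$. Then $A'$ and $B'$ each contain a point over $p$, so $\rho_4(y)=\rho_{-2}(y)=0$. Hence $\rho_1(y)=0$, say $t^1_{A'}(y)=0$. Let $x_0$ be the point of $A'$ over $p$. As $\omega$ varies in $H^0(L_2-p)$, the monodromy is transitive on the sets $A'$ containing $x_0$. So $v_1(y)$ is proportional to $v_1(x_0)$.

By Lemma \ref{bir}, $y\mapsto x_0$ is an isomorphism $D\simeq C$ for which $1$ and $2$ are matched. Thus $\delta-\eta$ lies in $C-C$ and $2\delta=2\eta$. As $C$ is not hyperelliptic, $\delta=\eta$.

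{\it Case 2: $H=\ZZ/n$.} We may assume $1,2\in I$. Then $-2\in I$, since otherwise Lemma \ref{ell}(2) would exclude from $I$ all multiples of $-2$ of order $>2$. Hence also $-1\in I$.

Suppose $0\neq l\notin I$. For $i=\pm2$ we have $i-l\in I$. Proposition \ref{key} with $\pi(x)=p$ shows that $t^l_R(y)/t^l_R(x)$ is constant for $R\in|L_i-p|$. So $v_l(y)$ lies on the secant joining $p$ to the point $p+L_l-L_i$. The two secants meet only at $p$, a contradiction. So $I$ contains all $j\neq0$.

It follows that $y\mapsto p$ is a double covering $D\ra E$ under which $L_j$ pulls back to $K+j\delta$. It is given by a section $\tilde b\in H^0(2L_0)$, and it remains to show that $\tilde b$ is a multiple of $b$.

Write $v_j(y)=c_jv_j(x)$ with $\pi(x)=p$. Proposition \ref{key} for $i=-1$ and $i=-2$ gives $c_1c_{-2}=c_2c_{-3}$ and $c_1c_{-3}=c_{-1}^2$. So $c_1^2c_{-2}=c_{-1}^2c_2$. Therefore the maps $[1,1,-2]:\cF\ra H^0(E,3L_0)$ computed on $C$ and on $D$ agree up to a factor. This factor is constant, as $V_1\otimes V_1\otimes V_{-2}$ has no base point on $E$.

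Let $z$ be a flat coordinate on $E$. The space $H^0(C,K)$ is spanned by $dz$ and the forms $u\,dz/\sqrt b$ with $u\in H^0(L_0)$. So the anti-invariant part of the image of the Wronskian map is
$$
J_b=\{2u'b-ub'\mid u\in H^0(L_0)\}\subset H^0(3L_0).
$$
For the cubic \eqref{res} with $i=2$, expanding $S_1$ along the diagonal gives on $C$
$$
[1,1,-2]=\bar\omega\,(t_0's_2-t_0s_2')-\omega\,(t_2's_0-t_2s_0')=(s_0t_0)'s_2t_2-s_0t_0(s_2t_2)' .
$$
The differentials $s_0t_0$ and $s_2t_2$ are multiples of $(1\mp u/\sqrt b)\,dz$, where $u=\sqrt b$ on $A$. Replacing $x\in A$ by its conjugate changes $u$ by a non-zero section vanishing on $\pi(A-x)$, so these $u$ span $H^0(L_0)$. Hence the image of $[1,1,-2]$ contains $J_b$. By Proposition \ref{rel} on $D$ it is contained in $J_{\tilde b}$.

So for every $u$ there is a $\tilde u$ with $2u'b-ub'=2\tilde u'\tilde b-\tilde u\tilde b'$. On the zero set $\Sigma$ of $\tilde b$ this gives
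$$
2b\,(u_1u_2'-u_2u_1')=-\tilde b'\,(u_1\tilde u_2-u_2\tilde u_1).
$$
On an elliptic curve the Wronskians of sections of $L_0$ span $H^0(2L_0)$ as soon as $\deg L_0\geq5$ (see \cite{bel}). Hence multiplication by $b/\tilde b'$ preserves the restriction of $H^0(2L_0)$ to $\Sigma$, which is the hyperplane $\sum q/\tilde b'=0$. So $b/\tilde b'$ is constant on $\Sigma$. Since $b$ itself lies in the hyperplane, the constant is $0$. Thus $b$ and $\tilde b$ have the same zeros.
\end{proof}

\section{Injectivity of the Prym map}

For hyperelliptic curves the results quoted in the introduction leave out the proper powers of odd primes. The following argument works for all odd degrees. Its first step is taken from \cite[Section 2]{s}, which follows work of Naranjo, Ortega, Pirola and Spelta.

\begin{lem}\label{hyp}
Let $n\geq9$ be odd and $C$ hyperelliptic. Then $P$ determines the covering.
\end{lem}
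\begin{proof}
By the result quoted in Section 3, a second covering with the same Prym variety also has a hyperelliptic base, and we may assume that $\sigma$ and $\iota$ correspond. Let $q:\tC\ra C_0=\tC/\iota$. As $q$ is ramified, the image of $1+\iota$ on $P$ is $JC_0$ with twice its principal polarization. So by Torelli's theorem $P$ determines $C_0$, together with the endomorphism $\beta=\sigma+\sigma^{-1}$ of $JC_0$.

The map $(q,q\sigma)$ sends $\tC$ birationally onto a correspondence of bidegree $(2,2)$ in $C_0\times C_0$ which induces $\beta$. Its self-intersection is
$$
8-\operatorname{Tr}\big(\beta^2\,|\,H^1(C_0,\CC)\big)=8-2(n-2)(g-1)<0 .
$$
So it is the only irreducible curve in its numerical class. This determines $\tC$ and the involutions of the two projections. Their product generates $\langle\sigma\rangle$.
\end{proof}

\begin{thm}\label{main}
Suppose one of the following holds:
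\begin{itemize}
\item $n\geq10$ is even and $g\geq6$;
\item $n\geq9$ is odd and $g\geq11$.
\end{itemize}
Then the Prym map $Pr_g[n]$ is injective.
\end{thm}
\begin{proof}
Let $(C,\langle\eta\rangle)$ and $(D,\langle\delta\rangle)$ have isomorphic polarized Prym varieties. If one curve is hyperelliptic, so is the other. We then apply \cite[Theorem 1.1]{bnos} for even $n$ and Lemma \ref{hyp} for odd $n$. Otherwise we are in the situation of Section 3. By Proposition \ref{biell} and symmetry we may assume that neither $2\eta$ nor $2\delta$ is bielliptic.

Let $n$ be even. In the first case of Lemma \ref{even}, Propositions \ref{two} and \ref{fin} give $(C,\eta)\simeq(D,\delta)$. In the second case $n=12$, and Proposition \ref{two} with $i=6$ shows that $3$, $6$ and $9$ are matched. We conclude by Proposition \ref{fin} with $i=3$ and $h=6$.

Let $n$ be odd, and let $\alpha=i\eta$ be the generator given by Proposition \ref{odd}. Proposition \ref{three} with $k=-i$ and $l=2i$ gives $C_i=D_i$. So there is an isomorphism $D\simeq C$ which identifies the generators $i\delta$ and $i\eta$.
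\end{proof}

\begin{rem}
Some bounds are necessary. Injectivity fails for $n\leq3$ in every genus, and $Pr_2[7]$ has degree $10$ (see \cite{lo7}). We do not claim that the bounds in Theorem \ref{main} are optimal. The assumption $n\geq9$ enters mainly through Lemma \ref{add}. For $n=4$ and $5$, eliminating the $w_j$ from Proposition \ref{rel} leaves no relation at all, so these degrees need a different argument.
\end{rem}

\end{document}
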